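\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Km}{\mathrm{Km}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[$K3$ surfaces and Kummer surfaces over arbitrary fields]{Rational maps from $K3$ surfaces to Kummer surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma's Torelli-type theorem for rational maps onto complex $K3$ surfaces dominated by Kummer surfaces
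is extended to non-supersingular targets over any field of any characteristic.
The period is replaced by a single $\ell$-adic character and a condition on the N\'eron-Severi lattice,
and the map is found over an extension whose degree is bounded by an absolute constant.
For supersingular Kummer surfaces in characteristic at least $5$, we prove the corresponding theorem for separable maps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note is concerned with the existence of rational maps between $K3$ surfaces, and with their fields of definition.
Write $T_X$ for the transcendental lattice of a complex $K3$ surface $X$,
and $L(n)$ for a lattice or quadratic space $L$ with its form multiplied by $n$.
Our starting point is a question of Shafarevich.

\begin{problem}[\cite{Ni2} Question 1.1]\label{problem}
For complex algebraic $K3$ surfaces $X$ and $Y$, is the existence of a dominant rational map $X\dashrightarrow Y$
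equivalent to that of a Hodge isometry $T_X\otimes\Q\simeq T_Y(n)\otimes\Q$ with $n$ a natural number?
\end{problem}

The answer is affirmative in Picard number $20$ by Shioda and Inose \cite{SI}, \cite{In},
and in Picard number $19$ by Nikulin and Shafarevich \cite{Ni2}.
Chen's preprint \cite{Ch} gives a negative answer in general.
Ma \cite{Ma1} proved the equivalence whenever $Y$ is dominated by a Kummer surface.
In positive characteristic, Kummer sandwich theorems were obtained by Shioda \cite{Sh2} for certain elliptic $K3$ surfaces,
and by Liedtke (\cite{Li} Theorem 2.6) for Picard numbers $19$ and $20$ over algebraically closed fields of odd characteristic.

Our first aim is to free Ma's theorem from any assumption on the ground field.
Let $K$ be a field of characteristic $p\geq0$, and let $\ell\neq p$ be a prime.
For a smooth projective surface $S$ over $K$, let $\NS_S$ be the N\'eron-Severi lattice of $S_{\bar K}$ and $\rho(S)$ its rank. We put
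\[
H_{S,\ell}=H^2(S_{\bar K},\Q_\ell(1)),\qquad T_{S,\ell}=\NS_S^{\perp}\subset H_{S,\ell}.
\]
The surfaces under discussion descend to a finitely generated subfield $K_0$ of $K$.
By an \emph{open subgroup} we mean an open subgroup of the absolute Galois group of $K_0$,
and a \emph{Galois isometry} is an isometry commuting with some open subgroup.
Nothing below depends on the choice of $K_0$.
A $K3$ surface is \emph{supersingular} if $\rho=22$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property.
Let $X$ and $Y$ be $K3$ surfaces over a field $K$, with $Y$ not supersingular.
Assume that $Y$ is dominated over $K$ by the Kummer surface of an Abelian surface over $K$,
or that $\NS_Y$ contains $E_8^2$, as it does when $\rho(Y)\geq19$.
Then the following conditions are equivalent.

$({\rm i})$ There is a dominant rational map $X\dashrightarrow Y$ over $\bar K$.

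$({\rm ii})$ There is a dominant rational map $X\dashrightarrow Y$ over an extension of $K$ of degree at most $C$.

$({\rm iii})$ There is a natural number $n$ such that a Galois isometry $T_{X,\ell}\simeq T_{Y,\ell}(n)$ exists for every $\ell\neq p$.

$({\rm iv})$ For one prime $\ell\neq p$, the characters of $H_{X,\ell}$ and $H_{Y,\ell}$ agree on an open subgroup,
and $E_8^2\otimes\Q$ embeds isometrically into $\NS_X\otimes\Q$.
\end{theorem}

A Hodge isometry is a Galois isometry by Deligne's results on absolute Hodge classes \cite{DMOS},
so the case $K=\C$ contains Ma's theorem.
Characteristic $2$ and imperfect fields are allowed.
The map from a Kummer surface to $Y$ may be inseparable, and is not required to lift to characteristic $0$.
The constant $C$ depends neither on $K$ nor on the discriminants of $X$ and $Y$.
Over a finite field we obtain an analogue of Tate's isogeny theorem, in terms of zeta functions (Corollary \ref{finite}).

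We do not remove the hypothesis on $Y$.
In particular, we do not know whether a complex $K3$ surface which dominates a Kummer surface is always dominated by one,
and no further case of Problem \ref{problem} over $\C$ is settled here.

The map $X\dashrightarrow Y$ is assembled, as in \cite{Ma1},
from maps to Jacobian fibrations, double coverings, and isogenies of Abelian surfaces.
We bound the number of steps and descend each of them.
In positive characteristic we follow Liedtke in lifting $X$ together with its Picard group.
We cannot lift $Y$ compatibly by this method,
so the comparison with $Y$ is made after reduction, by means of Galois representations.
On the way, the Kummer sandwich theorem of Ma and Liedtke is extended to all fields (Theorem \ref{sandwich}).

Supersingular targets must be excluded from Theorem \ref{main}.
Indeed, a supersingular Kummer surface in odd characteristic is unirational (Shioda \cite{Sh1}),
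hence dominated by every surface.
According to a recent preprint of Zou \cite{Zo}, the same holds whenever the Artin invariant is at most $9$.
Our second aim is to show that Ma's criterion reappears for supersingular Kummer surfaces in characteristic $p\geq5$,
once the maps are required to be separable and Ogus' periods are used (Theorem \ref{ss}).

All $K3$ surfaces are projective.
For an Abelian surface $A$ we write $\Km A$ for $A/\{\pm1\}$, considered up to birational equivalence.
The hyperbolic plane is denoted by $U$, and $E_8$ is negative-definite.
A field extension is called \emph{bounded} if its degree is at most an absolute constant.

\section{Reduction of rational maps}\label{sec2}

We shall use the following known facts.

\smallskip
(A) Let $X$ be a $K3$ surface in characteristic $p>0$.
No nonzero vector of $T_{X,\ell}$ is fixed by an open subgroup, and $X$ has finite height unless it is supersingular.
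This is the Tate conjecture (\cite{MP} for $p>2$; \cite{KM} and \cite{IIK} for $p=2$).

(B) If $X$ has finite height, then $c_1:\NS_X\otimes\bar K\to H^1(X_{\bar K},\Omega^1)$ is injective (\cite{GK} Proposition 10.3).

(C) Over $\bar K$, the surface $\Km A$ is rational if $p=2$ and $A$ is supersingular.
In all other cases $A/\{\pm1\}$ is a $K3$ surface with rational double points (see \cite{Ka} for $p=2$).
As $-1$ acts trivially on $H_{A,\ell}$, we then have a Galois isometry $T_{\Km A,\ell}\simeq T_{A,\ell}(2)$.
\smallskip

A dominant rational map $f:S\dashrightarrow S'$ of degree $d$ between smooth projective surfaces
induces an isometric embedding $f^*:T_{S',\ell}(d)\to T_{S,\ell}$.
It commutes with the Galois group of any field of definition of $f$.
In particular, a surface $S'$ with $T_{S',\ell}\neq0$ is not uniruled over $\bar K$.

\begin{lemma}\label{pullback}
Let $f:X\dashrightarrow Y$ be a dominant rational map of degree $d$ between $K3$ surfaces, with $Y$ not supersingular.
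Then $f^*:T_{Y,\ell}(d)\to T_{X,\ell}$ is bijective.
\end{lemma}

\begin{proof}
We may assume that $K$ is finitely generated.
If $p=0$, we embed $K$ into $\C$ and use the irreducibility of the Hodge structure $T_X\otimes\Q$.

Let $p>0$, and let $V$ be the orthogonal complement of the image of $f^*$.
Enlarge $K$ so that its Galois group acts trivially on $\NS_X$ and $\NS_Y$. Then
\begin{equation}\label{decomposition}
H_{X,\ell}\oplus\Q_\ell^{\rho(Y)}\simeq H_{Y,\ell}\oplus\Q_\ell^{\rho(X)}\oplus V.
\end{equation}
Spread $X$ and $Y$ out to families of $K3$ surfaces over a smooth $\F_p$-variety with function field $K$.
By (A) and semicontinuity, we may assume that all fibers of $Y$ have finite height.

Let $s$ be a closed point, with residue field $\F_q$.
For a $K3$ surface of height $h$ over $\F_q$, Frobenius on $H^2(\Q_\ell(1))$ has a rational characteristic polynomial.
Its roots have absolute value $1$ and are integral away from $p$.
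Their nonzero slopes are $1/h$ and $-1/h$, each with multiplicity $h$, and there are none if $h=\infty$
(see \cite{Hu} Chapters 4 and 18).
By \eqref{decomposition} the slopes of $Y_s$ occur for $X_s$.
So the two heights are equal, and all slopes on $V$ vanish.
The characteristic polynomial on $V$ is rational, again by \eqref{decomposition}.
Kronecker's theorem now shows that its roots are roots of unity.
Their orders divide an integer $N$ independent of $s$, because $\dim V\leq22$.

By the Chebotarev density theorem, $(g^N-1)^{22}$ vanishes on $V$ for every element $g$ of the Galois group.
Hence an open subgroup acts on $V$ by unipotent transformations.
If $V\neq0$, it fixes a nonzero vector by Kolchin's theorem, contrary to (A).
\end{proof}

We call a $K3$ surface $X$ over $K$ \emph{split} if $\Pic(X)=\NS_X$.

\begin{lemma}\label{split}
Every $K3$ surface becomes split over a bounded extension.
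\end{lemma}

\begin{proof}
As $H^1(\mathcal O_X)=0$, all of $\NS_X$ is defined over the separable closure.
The Galois group acts on $\NS_X$ through a finite group, which embeds into $\mathrm{GL}_{22}(\Z/3)$ by Minkowski's lemma.
So we may assume that the action is trivial.
The obstruction to descending a class of $\NS_X$ is then an element of $\mathrm{Br}(K)$
which is killed by the residue field of every closed point of $X$.
Since $c_2(X)$ is a zero-cycle of degree $24$, the index of this element divides $24$.
Thus an extension of degree at most $24^{22}$ kills the obstructions for a basis of $\NS_X$.
\end{proof}

The next lemma is \cite{LM} Corollary 4.2 when $K$ is perfect. We need it for imperfect fields as well.

\begin{lemma}\label{lift}
Let $X$ be a split non-supersingular $K3$ surface over a field $K$ of characteristic $p>0$.
Let $R$ be a Cohen ring of $K$, with fraction field $F$.
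Then $X$ has a smooth projective lift $\cX$ over $R$ for which the specialization map $\NS_{\cX_F}\to\NS_X$ is bijective.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_\rho$ be a basis of $\Pic(X)$, and let $\Theta$ be the tangent sheaf.
Suppose that $X$ and the $L_i$ have been lifted to $R/p^j$.
Since $H^2(\Theta)=0$, the surface lifts to $R/p^{j+1}$, and its lifts form a torsor under $H^1(\Theta)$.
Changing the lift by $\xi$ changes the obstruction to lifting $L_i$ by $\xi\cup c_1(L_i)\in H^2(\mathcal O_X)$.
The resulting map $H^1(\Theta)\to H^2(\mathcal O_X)^{\rho}$ is surjective by (A), (B) and Serre duality.
So all the $L_i$ extend to a suitable lift.
In the limit we obtain a formal lift carrying an ample line bundle, and Grothendieck's existence theorem applies.
The specialization map is always injective, and here it is surjective by construction.
\end{proof}

To come back to characteristic $p$ we use a variant of the argument of Matsusaka and Mumford \cite{MM}.
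Let $R$ be a complete discrete valuation ring with fraction field $F$ of characteristic $0$ and residue field $k$.
Let $\mathcal S$ be a smooth projective $R$-scheme whose fibers are geometrically connected surfaces.
Its special fiber defines a valuation $v_{\mathcal S}$ of the function field $F(\mathcal S)$.

\begin{lemma}\label{valuation}
Let $F\subset E\subset F(\mathcal S)$ be a subfield of finite index $d$.
Let $w$ be a discrete valuation of $E$ extending that of $F$.
Assume that its residue field is $k(Z)$ for a geometrically integral surface $Z$ which is not uniruled over $\bar k$.
Then $v_{\mathcal S}$ extends $w$, and the residue extension $k(Z)\subset k(\mathcal S_k)$ has degree $d$.
\end{lemma}

\begin{proof}
Let $v$ be any extension of $w$ to $F(\mathcal S)$.
Its residue field $k(v)$ is finite over $k(Z)$, and its center $x$ on $\mathcal S$ lies in the special fiber.
If the regular local ring $\mathcal O_{\mathcal S,x}$ has dimension $c$, then $k(v)$ has transcendence degree $c-1$ over $k(x)$.
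When $c\geq2$, Abhyankar's theorem (\cite{Ab} Proposition 3) says that
$k(v)=k'(t)$ with $k'$ finitely generated over $k(x)$ and $t$ transcendental over $k'$.
This would make $Z$ uniruled.
Hence $c=1$, and $v_{\mathcal S}$ is the only extension of $w$.
It is unramified over $F$, so the residue degree is $d$.
\end{proof}

\begin{proposition}\label{reduction}
In the situation of Lemma \ref{lift}, assume that $K$ is finitely generated.
Let $B$ be an Abelian surface over a finite extension $F'$ of $F$,
and let $\cX_{F'}\dashrightarrow\Km B$ be a dominant rational map of degree $d$.
After a bounded extension of $F'$, the following hold over its residue field $K'$.

$(1)$ The surface $B$ has good reduction $B_0$, and $\Km B_0$ is geometrically birational to a non-supersingular $K3$ surface.

$(2)$ There is a dominant rational map $X_{K'}\dashrightarrow\Km B_0$ of degree $d$.

$(3)$ Any dominant rational map $\Km B\dashrightarrow\cX_{F'}$ induces one $\Km B_0\dashrightarrow X_{K'}$ of the same degree.
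\end{proposition}

\begin{proof}
Choose $\ell\in\{3,5\}$ different from $p$, and adjoin to $F'$ the $\ell$-torsion points of $B$.
By Lemma \ref{pullback}, (C) and smooth proper base change,
we have isomorphisms of $\mathrm{Gal}(\bar F/F')$-modules
\begin{equation}\label{comparison}
T_{B,\ell}\simeq T_{\cX_{F'},\ell}\simeq T_{X,\ell}.
\end{equation}
So the inertia group acts trivially on $T_{B,\ell}$, and through a finite group on $H_{B,\ell}$.
The kernel of $\mathrm{GL}_4\to\mathrm{GL}(\wedge^2)$ is $\{\pm1\}$.
Hence inertia acts on the Tate module of $B$ through a finite group.
This group is trivial modulo $\ell$, and therefore trivial.
By the N\'eron-Ogg-Shafarevich criterion (\cite{BLR} Theorem 7.4/5), $B$ extends to an Abelian scheme $\mathcal B$.

Every class of $\NS_{B_0}$ is fixed by an open subgroup.
By \eqref{comparison} and (A), its component in $T_{B,\ell}$ vanishes.
Thus $T_{B_0,\ell}=T_{B,\ell}\neq0$, and (1) follows from (C).

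The involution $-1$ preserves $v_{\mathcal B}$ and acts nontrivially on $B_0$.
So the restriction $w$ of $v_{\mathcal B}$ to $F'(\Km B)$ has residue field $K'(\Km B_0)$.
Lemma \ref{valuation}, applied to $w$ and $F'(\Km B)\subset F'(\cX)$, gives (2).

For (3) we apply the same lemma to $v_{\cX}$ and the inclusion $F'(\cX)\subset F'(B)$.
It yields $K'(X)\subset K'(B_0)$, of twice the degree of the given map, and this subfield is fixed by $-1$.
\end{proof}

Note that $[K':K]\leq[F':F]$, so that bounded extensions reduce to bounded extensions.

\section{Kummer sandwich theorem}\label{sec3}

Let $X$ be a complex $K3$ surface.
By Morrison (\cite{Mo} Theorem 6.3), $\NS_X$ contains $E_8^2$ if and only if $X$ has a Shioda-Inose structure.
In that case $X$ has a symplectic involution whose quotient is resolved by a Kummer surface $Z$.
By Ma (\cite{Ma1} Theorem 2.5), $Z$ in turn has a symplectic involution whose quotient is resolved by $X$.
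The condition $E_8^2\subset\NS_X$ is automatic for $\rho(X)\geq19$ (\cite{Mo} Corollary 6.4).
By Lemma \ref{lift}, it is also automatic for non-supersingular $K3$ surfaces with $\rho\geq19$ in characteristic $p$.

\begin{lemma}\label{descent}
Let $Z$ and $Z'$ be split $K3$ surfaces over a subfield $K$ of $\C$.

$(1)$ Every isomorphism $Z_\C\to Z'_\C$ is defined over an extension of $K$ of degree at most $66$.

$(2)$ If $Z_\C$ is a Kummer surface, then $Z$ is birational over $K$ to $\Km B$ for an Abelian surface $B$ over $K$.
\end{lemma}

\begin{proof}
$(1)$ The isomorphism is defined over $\bar K$, as $Z$ has no vector fields.
Its conjugates all induce the same map on N\'eron-Severi lattices.
So they differ by automorphisms acting trivially on $\NS_Z$.
These form a cyclic group of order at most $66$ (\cite{Hu} Section 15.1).

$(2)$ The sixteen exceptional curves $E_i$ are defined over $K$,
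since each is the only member of the linear system of a line bundle defined over $K$.
Their sum is divisible by $2$ in $\Pic(Z)$.
Form a double covering of $Z$ over $K$ branched along this sum, and contract the sixteen $(-1)$-curves above the $E_i$.
We obtain a surface $B$ over $K$ which is geometrically an Abelian surface.
The curve above $E_1$ is contracted to a $K$-point.
With this point as origin, $B$ is an Abelian surface over $K$ and the covering involution is $-1$.
\end{proof}

\begin{theorem}\label{sandwich}
Let $X$ be a non-supersingular $K3$ surface over a field $K$, and assume that $E_8^2\subset\NS_X$.
Over a bounded extension of $K$ there are an Abelian surface $B$ with $T_{B,\ell}\neq0$ and rational maps of degree $2$
\[
\Km B\dashrightarrow X\dashrightarrow\Km B .
\]
\end{theorem}

\begin{proof}
It suffices to treat a finitely generated field of definition,
because a bounded extension of that field generates a bounded extension of $K$.

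If $p=0$, we embed $K$ into $\C$ and use the two involutions recalled above.
By Lemmas \ref{split} and \ref{descent}, the following objects are defined, one after another, over bounded extensions:
the involution of $X$, its resolved quotient $Z$, an Abelian surface $B$ with $Z$ birational to $\Km B$,
the involution of $Z$, its resolved quotient $X'$, and an isomorphism $X'\simeq X$.
This proves the theorem for all fields of characteristic $0$.

If $p>0$, we make $X$ split and lift it by Lemma \ref{lift}.
The case just proved applies to $\cX_F$, and Proposition \ref{reduction} gives the result for $X$.
\end{proof}

\section{Rational maps to Kummer surfaces}\label{sec4}

Let $X$ be a complex $K3$ surface with an elliptic fibration of fiber class $e$, and let $(e,\NS_X)=m\Z$.
The Jacobian fibration is a $K3$ surface whose N\'eron-Severi lattice is isometric to the overlattice $\NS_X+\Z(e/m)$
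(\cite{Ke} Lemma 2.1 and its proof).
The following is a version over $K$ of the construction in \cite{Ma2} Section 4.

\begin{lemma}\label{jacobian}
Let $X$ be a split $K3$ surface over $K\subset\C$ with $U\subset\NS_X$.
Let $N$ be an even overlattice of $\NS_X$ such that $N/\NS_X$ is cyclic of order $m$.
Then there are a $K3$ surface $J$ over $K$ with $\NS_J\simeq N$ and a rational map $X\dashrightarrow J$ of degree $m^2$ over $K$.
\end{lemma}

\begin{proof}
Write $\NS_X=U\oplus M$, and let $u,u'$ be the standard basis of $U$.
Choose $y\in M^\vee$ generating $N/\NS_X$, and write $(y,y)=2a$ with $a\in\Z$.
The vector $e=m(u-au'+y)$ is isotropic.
It is primitive in $\NS_X$, because $y$ has order $m$ modulo $M$.
Moreover $(e,\NS_X)=m\Z$ and $N=\NS_X+\Z(e/m)$.

After applying an isometry of $\NS_X$, we may assume that $e$ is the fiber class of an elliptic fibration (\cite{Hu} Section 8.2).
As $X$ is split, this fibration is defined over $K$, and so is a line bundle $L$ of degree $m$ on its fibers.
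Let $J$ be the Jacobian fibration.
The required map is $x\mapsto\mathcal O(mx)\otimes L^{-1}$ on the generic fiber.
\end{proof}

We can now extend \cite{Ma1} Proposition 3.2 to any field.

\begin{proposition}\label{criterion}
For a non-supersingular $K3$ surface $X$ over $K$, the following conditions are equivalent.

$({\rm i})$ There are an Abelian surface $A$ over $\bar K$ and a natural number $m$
such that $T_{X,\ell}\simeq T_{A,\ell}(m)$ as quadratic spaces for every $\ell\neq p$.

$({\rm ii})$ The space $E_8^2\otimes\Q$ embeds isometrically into $\NS_X\otimes\Q$.

$({\rm iii})$ Over a bounded extension of $K$ there are an Abelian surface $B$ with $T_{B,\ell}\neq0$
and a dominant rational map $X\dashrightarrow\Km B$ of degree at most $2|\det\NS_X|$.
\end{proposition}

\begin{proof}
$({\rm iii})\Rightarrow({\rm i})$: This follows from Lemma \ref{pullback} and (C).

$({\rm i})\Rightarrow({\rm ii})$:
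The space $H_{A,\ell}(m)$ is isometric to $U^3\otimes\Q_\ell$, since its form is a multiple of the wedge product.
The space $H_{X,\ell}$ is isometric to $(U^3\oplus E_8^2)\otimes\Q_\ell$; for $p>0$ this follows from Lemma \ref{lift}.
By Witt cancellation, the lattices
\[
\NS_X\qquad\text{and}\qquad \NS_A(m)\oplus E_8^2
\]
are isometric over $\Q_\ell$ for all $\ell\neq p$.
They are isometric over $\mathbb R$ by the Hodge index theorem.
The ratio of their determinants is a square at almost all places, hence a square.
If $p>0$, the product formula shows that their Hasse invariants also agree at $p$.
By the Hasse-Minkowski theorem they are isometric over $\Q$.

$({\rm ii})\Rightarrow({\rm iii})$:
We may assume that $K$ is finitely generated. Note that $\rho(X)\geq17$.

Let first $K\subset\C$.
By Witt cancellation $T_X\otimes\Q$ embeds into $U^3\otimes\Q$.
According to \cite{Ma1} Proposition 3.2, the lattice $T_X$ then embeds into $U^3$.
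Let $T$ be its primitive closure.
The discriminant forms of $T_X$ and $\NS_X$ are opposite,
so $T/T_X$ corresponds to an even overlattice $N$ of $\NS_X$.
This lattice has the same signature and discriminant form as $E_8^2\oplus T^\perp$, where $T^\perp$ is taken in $U^3$.
The discriminant groups of $\NS_X$ and $N$ have at most five generators.
Nikulin's results (\cite{Ni1} Corollaries 1.13.3 and 1.13.5) therefore give
\[
N\simeq E_8^2\oplus T^\perp,\qquad U\subset\NS_X .
\]
The group $N/\NS_X$ also has at most five generators.
So there is a chain $\NS_X=N_0\subset\dots\subset N_r=N$ with cyclic quotients and $r\leq5$.
We apply Lemmas \ref{split} and \ref{jacobian} alternately, $r$ times each.
Over a bounded extension, this gives a rational map $X\dashrightarrow X'$ to a $K3$ surface with $\NS_{X'}\simeq N$.
Its degree is $[N:\NS_X]^2\leq|\det\NS_X|$.
Composing with the map $X'\dashrightarrow\Km B$ of Theorem \ref{sandwich}, we obtain (iii) in characteristic $0$.

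If $p>0$, we make $X$ split, apply this to the generic fiber of the lift in Lemma \ref{lift}, and use Proposition \ref{reduction}.
\end{proof}

\begin{lemma}\label{isogeny}
Let $A$ and $B$ be Abelian surfaces over a finitely generated field.
If the characters of $H_{A,\ell}$ and $H_{B,\ell}$ agree on an open subgroup, then $A$ and $B$ are isogenous over a bounded extension.
\end{lemma}

\begin{proof}
Let $V_A$ be the rational Tate module of $A$, and let $\chi$ be the cyclotomic character.
We have $V_A^\vee\simeq V_A\otimes\chi^{-1}$, $\det V_A=\chi^2$ and $H_{A,\ell}\simeq\wedge^2V_A\otimes\chi^{-1}$.
For a four-dimensional space $V$ one has $\wedge^2\wedge^2V\simeq\mathfrak{sl}(V)\otimes\det V$.
Hence $\wedge^2H_{A,\ell}\simeq\mathfrak{sl}(V_A)$, and
\[
\tr(g\,|\,V_A)^2=\chi(g)\bigl(1+\tr(g\,|\wedge^2H_{A,\ell})\bigr).
\]
The same holds for $B$, so $\tr(g\,|\,V_A)=\pm\tr(g\,|\,V_B)$ on an open subgroup.
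Both traces equal $4$ at $g=1$. By continuity they agree on a smaller open subgroup.

Over a finitely generated field, Tate modules are semisimple and determine Abelian varieties up to isogeny.
This is due to Tate, Zarhin, Mori and Faltings (\cite{Ta}, \cite{MB} Chapter XII, \cite{FW} Chapter VI).
Thus $A$ and $B$ are geometrically isogenous.
Finally, if $m\geq3$ is prime to $p$, every homomorphism $B\to A$ is defined over the field generated by the $m$-torsion points
of $A$ and $B$ (\cite{Si} Theorem 2.4). We take $m=3$ or $5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (i), (iii) and (iv) are unaffected by finite extensions of $K$.
By Theorem \ref{sandwich}, we may therefore assume in both cases that a dominant map $\Km A\dashrightarrow Y$ is given over $K$.
As $Y$ is not uniruled, $\Km A$ is not geometrically rational.
By (C) and Lemma \ref{pullback}, there is a natural number $m$ with Galois isometries
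\begin{equation}\label{YA}
T_{Y,\ell}\simeq T_{A,\ell}(m)\qquad(\ell\neq p).
\end{equation}

The implication $({\rm ii})\Rightarrow({\rm i})$ is trivial, and $({\rm i})\Rightarrow({\rm iii})$ is Lemma \ref{pullback}.

$({\rm iii})\Rightarrow({\rm iv})$:
We have $\rho(X)=\rho(Y)$, and an open subgroup acts trivially on both N\'eron-Severi lattices.
This gives the equality of characters.
The condition on $\NS_X$ follows from \eqref{YA} and Proposition \ref{criterion}.

$({\rm iv})\Rightarrow({\rm ii})$:
We may assume that $K$ is finitely generated.
If $X$ were supersingular, an open subgroup would act unipotently on $H_{Y,\ell}$, and would fix a nonzero vector of $T_{Y,\ell}$.
This contradicts (A).
So Proposition \ref{criterion} applies, and gives a dominant map $X\dashrightarrow\Km B$ over a bounded extension.
By Lemma \ref{pullback}, (C) and \eqref{YA}, we have
\[
H_{X,\ell}\simeq H_{B,\ell}\oplus\Q_\ell^{16},\qquad H_{Y,\ell}\simeq H_{A,\ell}\oplus\Q_\ell^{16}
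\]
as representations of an open subgroup.
Lemma \ref{isogeny} provides an isogeny $B\to A$ over a further bounded extension.
It commutes with $-1$, and we obtain dominant maps
\[
X\dashrightarrow\Km B\dashrightarrow\Km A\dashrightarrow Y. \qedhere
\]
\end{proof}

\begin{corollary}\label{finite}
There is an absolute constant $N$ with the following property.
Let $X$ and $Y$ be as in Theorem \ref{main}, with $K=\F_q$.
Then $X$ dominates $Y$ over $\bar\F_q$ if and only if
the two surfaces have the same zeta function over $\F_{q^N}$ and $E_8^2\otimes\Q$ embeds into $\NS_X\otimes\Q$.
In that case $X$ dominates $Y$ over $\F_{q^N}$.
\end{corollary}

\begin{proof}
Take $N$ divisible by all natural numbers up to $C$ and by $|\mathrm{GL}_{22}(\Z/3)|$.
If $X$ dominates $Y$ over $\bar\F_q$, then it does so over $\F_{q^N}$.
The Frobenius of this field acts trivially on $\NS_X$ and $\NS_Y$, so the zeta functions agree by Lemma \ref{pullback}.
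Conversely, the two conditions imply (iv).
\end{proof}

The lattice condition in (iv) is automatic when $\rho(X)=19$ or $20$. It cannot be omitted in general.

\begin{example}
Let $A$ be the product of two complex elliptic curves with complex multiplication by $\Q(\sqrt{-1})$ and $\Q(\sqrt{-2})$.
There is a complex $K3$ surface $X$ which dominates no Kummer surface,
although $H_{X,\ell}\simeq H_{\Km A,\ell}$ as representations of an open subgroup for every $\ell$.
\end{example}

\begin{proof}
The Hodge structure $T_A\otimes\Q\simeq U^2\otimes\Q$ has dimension one over the field $M=\Q(\sqrt{-1},\sqrt2)$.
Its form is $\tr_{M/\Q}(\lambda x\bar y)$ for some $\lambda\in\Q(\sqrt2)$.
The two prime factors of $7=(3+\sqrt2)(3-\sqrt2)$ are inert in $M$.
So such a form is isotropic over $\Q_7$ exactly when the valuations of $\lambda$ at these two primes have the same parity.

Multiply $\lambda$ by the totally positive number $3+\sqrt2$.
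We obtain an anisotropic form of signature $(2,2)$ which polarizes the same Hodge structure.
It is realized as $T_X\otimes\Q$ for a $K3$ surface $X$, by \cite{Mo} Corollary 2.10 and the surjectivity of the period map.
Every four-dimensional subspace of $U^3\otimes\Q$ contains an isotropic vector,
so $X$ dominates no Kummer surface (\cite{Ma1} Proposition 3.2).
On the other hand, the isomorphism of Hodge structures $T_X\otimes\Q\simeq T_A\otimes\Q$
is an absolute Hodge class \cite{DMOS}, and hence commutes with an open subgroup.
\end{proof}

\section{Supersingular Kummer surfaces}\label{sec5}

In this section $k$ is algebraically closed of characteristic $p\geq5$,
$W$ is its ring of Witt vectors, and $\varphi$ denotes the Frobenius of $k$ or $W$.
We recall Ogus' periods (\cite{Og1} Section 3, \cite{Og2}).
Let $X$ be a supersingular $K3$ surface over $k$.
Then $D_X=\NS_X^\vee/\NS_X$ is an $\F_p$-vector space of dimension $2\sigma_X>0$,
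and $p(x,y)\bmod p$ is a nondegenerate form on it. We have
\[
\NS_X\otimes W\subset H^2_{\rm cris}(X/W)\subset\NS_X^\vee\otimes W,
\]
and the crystalline Frobenius $\Phi$ is $p\otimes\varphi$.
The image $P_X\subset D_X\otimes k$ of the middle term is the \emph{period} of $X$.
There is a vector $e_X$ such that
\begin{equation}\label{cyclic}
P_X=\bigoplus_{0\leq i<\sigma_X}k\,\varphi^ie_X,\qquad D_X\otimes k=\bigoplus_{0\leq i<2\sigma_X}k\,\varphi^ie_X .
\end{equation}
By the crystalline Torelli theorem, the quadratic space $D_X$ together with $P_X$ determines $X$ up to isomorphism.

By Mazur's theorem, a regular $2$-form, viewed in $H^2_{\rm dR}(X)$,
lifts to a class $x$ with $\Phi x\in p^2H^2_{\rm cris}(X/W)$.
Such a class lies in $p\,\NS_X^\vee\otimes W$.

\begin{theorem}\label{ss}
Let $X$ and $Y$ be $K3$ surfaces over $k$, with $Y$ supersingular.

$(1)$ If there is a separable dominant rational map $X\dashrightarrow Y$ of degree $n$,
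then $X$ is supersingular, $n$ is prime to $p$, and there is an isometry $D_X\simeq D_Y(n)$ preserving the periods.

$(2)$ Conversely, assume that $Y=\Km A$, that $X$ is supersingular, and that such an isometry exists for some natural number $n$ prime to $p$.
Then there is a separable dominant rational map $X\dashrightarrow Y$ of degree $n$.
\end{theorem}

\begin{proof}
$(1)$ Let $\pi:\tilde X\to X$ be a sequence of blow-ups resolving the map to a morphism $g:\tilde X\to Y$, and put $\gamma=\pi_*g^*$.
Let $\omega$ be a nonzero $2$-form on $Y$.
By separability, $\gamma(\omega)$ is a nonzero $2$-form on $X$.
As $\omega$ lifts to $p\,\NS_Y^\vee\otimes W\subset\NS_Y\otimes W$,
the de Rham class $\gamma(\omega)$ is the image of a nonzero element of $\NS_X\otimes k$.
This element maps to zero in $H^1(X,\Omega^1)$.
By (A) and (B), $X$ is supersingular.

Both $\gamma$ and its adjoint $g_*\pi^*$ preserve the N\'eron-Severi lattices.
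So $\gamma$ induces an $\F_p$-linear map $u:D_Y\to D_X$ with $u(P_Y)\subset P_X$.
For $x\in\NS_Y^\vee$, the class $g^*x-\pi^*\gamma(x)$ lies in the unimodular lattice spanned by the exceptional curves of $\pi$.
Therefore
\begin{equation}\label{multiplier}
(ux,uy)=n(x,y)\qquad(x,y\in D_Y).
\end{equation}
If $u$ were zero, $\gamma$ would map $p\,\NS_Y^\vee\otimes W$ into $pH^2_{\rm cris}(X/W)$, and $\gamma(\omega)$ would vanish.
So $u\neq0$, and $e=u(e_Y)$ is nonzero by \eqref{cyclic}.

Write $e=\sum_{j\leq r}a_j\varphi^je_X$ with $a_r\neq0$ and $0\leq r<\sigma_X$.
For $i<2\sigma_X-r$, the last nonzero coordinate of $\varphi^ie$ is that of $\varphi^{r+i}e_X$.
Since $\varphi^ie\in P_X$ for $i<\sigma_Y$, we get $r\leq\sigma_X-\sigma_Y$.
The vectors $\varphi^ie$ with $i<2\sigma_X-r$ are linearly independent and lie in the image of $u$. Hence
\[
2\sigma_Y\geq\operatorname{rk}u\geq2\sigma_X-r\geq\sigma_X+\sigma_Y\geq2\sigma_Y .
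\]
Thus $\sigma_X=\sigma_Y$, the map $u$ is bijective, and $u(P_Y)=P_X$.
As the form on $D_X$ is nondegenerate, \eqref{multiplier} shows that $n$ is prime to $p$.

$(2)$ Choose an isogeny $B\to A$ of degree $n$.
It induces a separable map $\Km B\dashrightarrow Y$ of degree $n$.
By (1) there are isometries $D_{\Km B}\simeq D_Y(n)\simeq D_X$ preserving the periods.
The crystalline Torelli theorem shows that $X$ is the minimal model of $\Km B$.
\end{proof}

Since $D_Y(n)$ with its period depends only on the class of $n$ in $\F_p^\times/(\F_p^\times)^2$, we obtain the following.

\begin{corollary}
Up to isomorphism, at most two $K3$ surfaces over $k$ admit a separable dominant rational map to a given supersingular $K3$ surface $Y$.
They have the same Artin invariant as $Y$.
\end{corollary}

\end{document}
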